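\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=red}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\renewcommand{\Gamma}{\varGamma}
\renewcommand{\Sigma}{\varSigma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
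\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\bfa}{\boldsymbol{a}}
\newcommand{\bfb}{\boldsymbol{b}}
\newcommand{\bfc}{\boldsymbol{c}}
\newcommand{\bfv}{\boldsymbol{v}}
\newcommand{\basis}{\tilde{\boldsymbol{\Gamma}}}
\newcommand{\fu}{\mathfrak{u}_\zeta}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\ub}{\underline{\beta}}
\newcommand{\ket}[1]{\lvert #1 \rangle}
\newcommand{\sqbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

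\begin{document}

\raggedbottom

\title[A Picard--Lefschetz Proof of the Homological Model]{A Picard--Lefschetz Proof of the Homological Model for Quantum Representations of Mapping Class Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
 De Renzi and Martel realized Lyubashenko's representations of mapping class groups, for small quantum $\fsl_2$ at an odd root of unity, inside the twisted homology of configuration spaces of surfaces. We give a short proof of their theorem, with the same explicit isomorphism, in every genus and for every odd order. The main step is a Picard--Lefschetz formula that expresses a Dehn twist through operators moving one point at a time. These operators are left and right multiplications by generators of the quantum group, and for two of the three families of Lickorish twists the formula becomes, term by term, the formula for the inverse ribbon element. The third family requires only a short comparison inside one handle.
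\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $\Sigma = \Sigma_{g,1}$ be a compact connected oriented surface of genus $g \geqs 1$ with one boundary component, let $r \geqs 3$ be odd, and set $\zeta = e^{2\pi \mathfrak{i}/r}$. The mapping class group $\Mod(\Sigma)$ has a projective representation of dimension $r^{3g}$ defined by configuration spaces, and another one defined by a quantum group. De Renzi and Martel \cite{DM22} proved that the two are isomorphic, by computing the matrices of a generating set of Dehn twists on each side. Since the quantum matrices are built from the ribbon element, their result suggests the following question.

\begin{question}\label{Q:ribbon}
 Can the ribbon element be read directly from the effect of a Dehn twist on a cycle?
\end{question}

We show that it can, and that this removes most of the computations from the proof.

\subsection{Homological representations}

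The action of braid groups on the twisted homology of configuration spaces was introduced by Lawrence \cite{La90}. Felder and Wieczerkowski \cite{FW91} observed that taking a boundary and adding an arc behave like the generators $E$ and $F$ of quantum $\fsl_2$, and Martel \cite{M22} developed this into a model for tensor products of Verma modules. On the torus, Crivelli, Felder, and Wieczerkowski found the adjoint representation and studied the action of mapping classes \cite{CFW93,CFW94}. In arbitrary genus, Blanchet, Palmer, and Shaukat \cite{BPS21} constructed representations with coefficients coming from Heisenberg groups. The representation $\bar\rho_g^{V(r)}$ of \cite{DM22} acts on a finite-dimensional subspace $\calH_g^{V(r)}$ of such a homology.

\subsection{Quantum representations}

Lyubashenko \cite{Ly95}, following his work with Majid \cite{LM94}, associated projective representations of mapping class groups with any factorizable ribbon Hopf algebra. They belong to non-semisimple TQFTs, see \cite{KL01,DGGPR20}. The small quantum group $\fu = \fu\fsl_2$ yields a representation $\bar\rho_g^{\fu}$ on the $g$th tensor power of the adjoint representation $\ad$. The homological model for $\bar\rho_g^{\fu}$ has since been used to prove its integrality for prime $r$ \cite{DM24}, and Andreev has extended the model to cobordisms \cite{A26}.

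\subsection{Main result}

We give a new proof of the following statement.

\begin{theorem}[{De Renzi--Martel \cite[Theorems~1.3 \& 6.1]{DM22}}]\label{T:main}
 The map $\Phi : \calH_g^{V(r)} \to \ad^{\otimes g}$ of Equation~\eqref{E:Phi} is an isomorphism of $\fu$-modules, and every $f \in \Mod(\Sigma)$ satisfies
 \[
  \Phi \circ \bar\rho_g^{V(r)}(f) \circ \Phi^{-1} = \bar\rho_g^{\fu}(f) \in \PGL_{\fu}(\ad^{\otimes g}).
 \]
\end{theorem}

The hardest part of the original proof concerns the twist $\tau_\gamma$ along a curve joining two handles. Its homological action is expanded into a sevenfold sum by a long sequence of diagrammatic moves, its quantum action is expanded into a fivefold sum, and the two are matched using an identity of Murakami, see \cite[Section~6.1 and Appendices~D \& E]{DM22}. Our proof never computes the matrix of $\tau_\gamma$. It rests on two observations.
\begin{enumerate}
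 \item A Dehn twist adds a tail to each arc that crosses the twisting curve. We can send the points of a configuration into the tails one at a time, and every point contributes the same operator. This gives a Picard--Lefschetz formula, see Theorem~\ref{T:PL}.
 \item The homological generators $\calE$ and $\calF$ are each a sum of $4g$ monomial operators. Suitable partial sums are left and right multiplications on the factors of $\ad^{\otimes g}$, see Proposition~\ref{P:dictionary}.
\end{enumerate}
Substituting the second into the first gives the inverse ribbon element, for the meridian twist $\tau_\alpha$ and for $\tau_\gamma$ at once. For the longitude twist $\tau_\beta$ we still compare two double sums, those of \cite[Lemmas~3.4 \& 5.4]{DM22}, which we derive in a few lines each.

Both observations have predecessors. For one-point configurations, transvection formulas were used by Suzuki \cite{S05}. Detcherry and Martel \cite{DeM24} study Heisenberg representations through twisted intersection pairings, and Blanchet \cite{Bl24} sketches a Fox calculus on ribbon graphs for two points in genus one. The principle that a Dehn twist is the ribbon element of a copy of the quantum group attached to its curve comes from combinatorial quantization, see Alekseev and Schomerus \cite{AS96} and Faitg \cite{F18}. To our knowledge, Theorem~\ref{T:PL} is new.

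From \cite{DM22} we take only the definitions of the objects appearing in Theorem~\ref{T:main}. We also use basic properties of Borel--Moore homology, the Lickorish generators, the Heisenberg quotient of surface braid groups, and the standard structure of $\fu$.

\subsection{Structure of the paper}

Section~\ref{S:homological} describes the homological representations on a ribbon model of $\Sigma$. Section~\ref{S:computation} computes the one-point operators and proves the Picard--Lefschetz formula. Section~\ref{S:quantum} recalls the quantum representations, and Section~\ref{S:identification} proves Theorem~\ref{T:main}. Throughout, we set
\[
 [k] := \frac{\zeta^k - \zeta^{-k}}{\zeta - \zeta^{-1}}, \qquad [k]! := [1] \cdots [k], \qquad \sqbinom{n}{k} := \frac{[n] \cdots [n-k+1]}{[k]!} \quad (0 \leqs k < r).
\]

\section{Homological representations}\label{S:homological}

In this section, we restate the homological construction of \cite[Section~2]{DM22} in terms of flat sections, and we prove the facts about it that we need.

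\subsection{A ribbon model for the surface}\label{S:surface}

Let $D = [0,4g+1] \times [0,1]$, and let $\partial_-$ be its bottom side. For $1 \leqs i \leqs 4g$, we call $\{i\} \times [0,1]$ the $i$th \textit{leg}, we call $p_i = \{ i + \frac12 \} \times [0,1]$ the $i$th \textit{gap}, and we set $e_i = (i,0)$. We obtain $\Sigma$ by attaching $2g$ narrow untwisted bands to the top of $D$. The core of each band joins two legs into an oriented arc. The $j$th handle carries the arc $\ua_j$ from $e_{4j-1}$ to $e_{4j-3}$ and the arc $\ub_j$ from $e_{4j-2}$ to $e_{4j}$. Here is the case $g=1$:
\begin{center}
 \begin{tikzpicture}[x=1.6cm,y=1.6cm]
  \draw (0,0) -- (0,1) -- (5,1) -- (5,0);
  \draw[very thick,magenta] (0,0) -- (5,0);
  \draw[double=white,double distance=9pt] (2,1) arc (180:0:1);
  \draw[blue,thick,->] (2,0) -- (2,1) arc (180:0:1) -- (4,0.4);
  \draw[blue,thick] (4,0.4) -- (4,0);
  \draw[double=white,double distance=9pt] (3,1) arc (0:180:1);
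  \draw[green!50!black,thick,->] (3,0) -- (3,1) arc (0:180:1) -- (1,0.4);
  \draw[green!50!black,thick] (1,0.4) -- (1,0);
  \foreach \i in {1,2,3,4} {
   \draw[dashed] (\i+0.5,0) -- (\i+0.5,1);
   \node[below] at (\i,0) {\small $e_{\i}$};
   \node[below] at (\i+0.5,0) {\small $p_{\i}$};
  }
  \node[left] at (1,0.55) {\small $\ua_1$};
  \node[right] at (4,0.55) {\small $\ub_1$};
  \node at (1.0,1.75) {\small $J_1$};
  \node at (3.6,1.35) {\small $J_2$};
  \node at (1.4,1.35) {\small $J_3$};
  \node at (4.0,1.75) {\small $J_4$};
  \node[below] at (0.3,0) {\small $\partial_-$};
  \node[above] at (0.3,1) {\small $\partial_+$};
 \end{tikzpicture}
\end{center}
Let $\Gamma$ be the union of these $2g$ arcs, which we also regard as loops based at $\partial_-$. We set $\epsilon_i = 1$ if $e_i$ is the terminal point of its arc, and $\epsilon_i = -1$ otherwise. Each band is foliated by transverse segments, called \textit{cocores}.

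The rest of the boundary is an arc $\partial_+$, which we orient from the left end of $\partial_-$ to the right end. Let $J_1, \ldots, J_{4g}$ be the sides of the bands, ordered and oriented by $\partial_+$. The four sides $J_{4j-3}, \ldots, J_{4j}$ are parallel to $\ua_j^{-1}, \ub_j^{-1}, \ua_j, \ub_j$, and they are followed by the tops of $p_{4j-1}, p_{4j-2}, p_{4j-3}, p_{4j}$, respectively.

For $h < i$, let $\delta_{h,i}$ be the simple closed curve that goes up $p_h$, along $\partial_+$ to $p_i$, down $p_i$, and back along $\partial_-$. The \textit{Lickorish curves} are
\begin{equation}\label{E:curves}
 \alpha_j = \delta_{4j-1,4j}, \qquad \beta_j = \delta_{4j-2,4j-1}, \qquad \gamma_j = \delta_{4j-1,4j+3},
\end{equation}
with $j < g$ in the last case. Composing paths from left to right, they read $\ub_j^{-1}\ua_j\ub_j$, $\ub_j$, and $\ub_j^{-1}\ua_j\ub_j\ua_{j+1}^{-1}$. They are non-separating, and their Dehn twists generate $\Mod(\Sigma)$, see \cite[Section~4.4]{FM12}. Our twists turn right, so that $\tau_{\alpha_j}(\ub_j) = \ua_j\ub_j$.

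\subsection{The Schr\"odinger local system}

Let $V$ be the complex vector space with basis $\bfv_{\bfc}$, for $\bfc \in (\Z/r\Z)^g$. Let $A_j$ multiply $\bfv_{\bfc}$ by $\zeta^{4c_j}$, and let $B_j$ increase $c_j$ by $1$. Then $A_jB_j = \zeta^4B_jA_j$, and only scalars commute with all these operators.

Let $X_n = \Conf_n(\Sigma)$ be the space of $n$-element subsets of $\Sigma$, based at a configuration near the lower left corner of $D$. Its fundamental group is generated by counterclockwise half twists and by the motions of one point along $\ua_j$ and $\ub_j$. Sending these to $-\zeta^{-2}$, $A_j$, and $B_j$ defines the Schr\"odinger representation of its Heisenberg quotient \cite{BPS21}. Let $\calL$ be the corresponding local system, in which transport along a loop is the inverse of its image. We work with the tensor product $\calV$ of $\calL$ with the sign local system. In $\calV$, transport along any counterclockwise half twist is $\zeta^2$.

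We order points of $D$ from left to right, with the convention that, of two points on the same vertical, the upper one is on the left. Configurations in $D$ with distinct abscissae form a contractible set, over which we identify $\calV$ with $V$. A small shear that preserves the order extends this identification to every fiber over $\Conf_n(D)$. Transport then obeys two rules.
\begin{itemize}
 \item[(T1)] When a point overtakes another one from left to right inside $D$, we multiply by $\zeta^2$ if it passes below, and by $\zeta^{-2}$ if it passes above.
 \item[(T2)] When a point runs forwards through the band of $\ua_j$ or $\ub_j$, while the others rest in $D$ below the top side, we apply $A_j^{-1}$ or $B_j^{-1}$, respectively, times the factor that (T1) assigns to the path with the same endpoints along the top of $D$.
\end{itemize}

A point resting on a vertical side of $D$ plays no role in these rules. Furthermore, the space of pairs $(\ux,y) \in X_n \times \partial_\pm$ with $y \notin \ux$ is homotopy equivalent to $X_n$. Hence there exist unique \textit{insertion isomorphisms}
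\[
 \iota_\pm^y : \calV_{\ux} \to \calV_{\ux \cup y}, \qquad y \in \partial_\pm \smallsetminus \ux,
\]
that are \textit{flat}, meaning that they commute with transport in $\ux$ and in $y$, and that are normalized as follows. For $\ux$ in the interior of $D$, we have $\iota_-^y = \id$ if $y$ is the lower right corner, and $\iota_+^y = \zeta^{2g}\id$ if $y$ is on the left side. Applying (T1) to two points on the left side, we find
\begin{equation}\label{E:exchange}
 \iota_+^{y'}\iota_+^{y} = \zeta^2 \iota_+^{y}\iota_+^{y'} \qquad \text{if $y'$ precedes $y$ on $\partial_+$,}
\end{equation}
and by flatness this holds along the whole of $\partial_+$.

\subsection{States and bases}

Let $Y_n \subset X_n$ be the set of configurations meeting $\partial_-$, and set
\[
 \calH_{n,g}^V := H_n^\BM(X_n,Y_n;\calL) = H_n^\BM(X_n \smallsetminus Y_n;\calL), \qquad \calH_g^V := \bigoplus_{n \geqs 0} \calH_{n,g}^V,
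\]
with $\calH_{0,g}^V = V$. A \textit{state} on a disjoint union of oriented arcs $C \subset \Sigma$ is a flat section $s$ of $\calV$ over $\Conf_n(C)$. An ordering of the points orients $\Conf_n(C)$, and the sign local system compensates for this choice. Therefore, if the arcs have their endpoints on $\partial_-$, a state defines a class $[C,s] \in \calH_{n,g}^V$.

Suppose that $C$ meets the bands in parallel copies of the cores, called \textit{strands}. For a configuration $\ux$ on the cores, let $Q_{\ux} \subset X_n$ be the product of the cocores through its points. We identify all fibers of $\calV$ over this cube, and we set
\begin{equation}\label{E:projection}
 (\pi_*s)(\ux) := \sum_{\uy \in Q_{\ux} \cap \Conf_n(C)} \pm s(\uy),
\end{equation}
with one minus sign for each point of $\uy$ whose strand is oriented against the core. This extends uniquely to a state $\pi_*s$ on $\Gamma$.

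The first claim below is known \cite[Theorem~A]{BPS21}, and goes back to Bigelow \cite{B04}. We obtain both claims from a stratification in the style of Fox and Neuwirth \cite{FN62}.

\begin{proposition}\label{P:states}
 The map $s \mapsto [\Gamma,s]$ is an isomorphism from the space of $n$-point states on $\Gamma$ to $\calH_{n,g}^V$. If $C$ has its endpoints on $\partial_-$ and meets the bands in strands, then $[C,s] = [\Gamma,\pi_*s]$.
\end{proposition}

\begin{proof}
 Let $U \subset X_n \smallsetminus Y_n$ be the open set of configurations that avoid $D$ and have at most one point on each cocore. Stratify its complement by the number of points in $D$ and by the numbers of points on the successive occupied cocores of each band. Every stratum has a factor $\Conf_m(D \smallsetminus \partial_-)$ with $m \geqs 1$, or a factor $\Conf_m([0,1])$ with $m \geqs 2$. By rescaling, each of these splits off a half-open interval, which records the largest height or the smallest coordinate, respectively. So every stratum has zero Borel--Moore homology, for any local system, and restriction to $U$ is an isomorphism.

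 Each component of $U$ is the product of an open $n$-cell of configurations on the cores with a closed cube. Thus $H_n^\BM(U;\calL)$ is the space of states on $\Gamma$. The cycle $[C,s]$ restricts to a sum of parallel copies of these cells, one for each term of Equation~\eqref{E:projection}.
\end{proof}

From now on, we identify homology classes with states on $\Gamma$. A configuration on $\Gamma$ is \textit{at home} if all its points lie on the terminal legs $4j-3$ and $4j$. Let $\basis(\bfa,\bfb) \otimes \bfv_{\bfc}$ be the state that is supported on configurations with $a_j$ points on $\ua_j$ and $b_j$ points on $\ub_j$, and whose value at home is $\bfv_{\bfc}$. These states form a basis of $\calH_g^V$.

The \textit{small Heisenberg homology} $\calH_g^{V(r)}$ is the span of all classes $[C,s]$ such that $s$ is supported on configurations with fewer than $r$ points on each arc of $C$.

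\begin{corollary}\label{C:small}
 The states $\basis(\bfa,\bfb) \otimes \bfv_{\bfc}$ with $a_j,b_j < r$ for all $j$ form a basis of $\calH_g^{V(r)}$.
\end{corollary}

\begin{proof}
 We only need to show that they span. Isotope $C$ so that it meets the bands in strands, and group the terms of Equation~\eqref{E:projection} by the number of points on each strand. If the strands of a band carry $k_1, \ldots, k_m < r$ points, we sum over the shuffles of these points, and each inversion contributes a half twist. The sum is therefore a multiple of the Gaussian multinomial coefficient of $(k_1,\ldots,k_m)$ at $\zeta^2$, which vanishes if $k_1 + \ldots + k_m \geqs r$.
\end{proof}

\subsection{Actions of quantum \texorpdfstring{$\fsl_2$}{sl(2)} and of mapping classes}

\begin{definition}\label{D:operators}
 For $1 \leqs i \leqs 4g$, the \textit{one-point operators} act on a state $s$ on $\Gamma$ as follows.
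 \begin{enumerate}
  \item $(\calE_is)(\ux) := \epsilon_i \, (\iota_-^{e_i})^{-1} s(\ux \cup e_i)$.
  \item $\calF_is$ is the image under $\pi_*$ of the state $\ux \cup y \mapsto \iota_+^ys(\ux)$, where $\ux \subset \Gamma$ and $y \in J_i$.
  \item $(\calW_is)(\ux)$ is obtained from $s(\ux)$ by inserting a point at the top of $p_i$ with $\iota_+$, transporting it down $p_i$, and removing it with $\iota_-^{-1}$.
 \end{enumerate}
\end{definition}

In \cite{DM22}, the generator $E$ acts on $\calH_{n,g}^V$ by $(-1)^{n-1}$ times the connecting homomorphism, followed by the removal of the point on $\partial_-$. The generator $F^{(1)}$ acts by product with the arc $\partial_+$, with the factor $\zeta^{2g}$ that we included in $\iota_+$, and $K$ acts by a scalar. By Proposition~\ref{P:states}, these operators are
\begin{equation}\label{E:generators}
 \calE = \sum_{i=1}^{4g} \calE_i, \qquad \calF = \sum_{i=1}^{4g} \calF_i, \qquad \calK = \zeta^{-2(n+g)}.
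\end{equation}

Next, for an operator $Z$ with $Z^r = 1$, set $\theta(Z) := \sum_{\ell=0}^{r-1} \zeta^{-2\ell(\ell-1)}Z^\ell$. Shifting $\ell$ gives
\begin{equation}\label{E:theta}
 \theta(\zeta^4Z) = \zeta^4Z\,\theta(Z), \qquad \text{and so} \qquad \theta(\zeta^{4c}) = \zeta^{2c(c+1)}\theta(1).
\end{equation}
A polynomial of degree $r-1$ cannot vanish at all $r$th roots of unity, so $\theta(1) \neq 0$ and $\theta(Z)$ is invertible. For a Lickorish curve $\delta$, let $Z_\delta$ be the transport of a single point around $\delta$, that is,
\[
 Z_{\alpha_j} = \zeta^{-4}A_j^{-1}, \qquad Z_{\beta_j} = B_j^{-1}, \qquad Z_{\gamma_j} = \zeta^{-4}A_j^{-1}A_{j+1}.
\]
The operator $\theta(Z_\delta)$ is the one denoted $\psi_g^V(\tau_\delta)$ in \cite{DM22}.

\begin{lemma}\label{L:lift}
 For every Lickorish curve $\delta = \delta_{h,i}$, the action of $\tau_\delta$ on $X_n$ lifts to a flat automorphism $\hat\tau_\delta$ of $\calV$ that equals $\theta(Z_\delta)$ over the base configuration.
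\end{lemma}

\begin{proof}
 Set $Z = Z_\delta$. If $M$ and $M'$ are the transports along a generator of $\pi_1(X_n)$ and along its image under $\tau_\delta$, we need $\theta(Z)M = M'\theta(Z)$. For a half twist, or for an arc of $\Gamma$ with zero or two endpoints between $p_h$ and $p_i$, the operator $M' = M$ commutes with $Z$. Any other arc can be oriented so that it ends between $p_h$ and $p_i$. Then $M' = ZM = \zeta^4MZ$, and the claim follows from Equation~\eqref{E:theta}.
\end{proof}

Let $\rho^V(\tau_\delta)$ be the induced automorphism of $\calH_g^V$. It preserves $\calH_g^{V(r)}$, and it commutes with $\calE$, $\calF$, and $\calK$, because $\hat\tau_\delta$ commutes with $\iota_\pm$. Flat lifts are unique up to scalars, and the operators $\theta(Z_\delta)$ do not depend on $n$. We thus obtain a projective representation $\bar\rho_g^{V(r)}$ of $\Mod(\Sigma)$ on $\calH_g^{V(r)}$.

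\section{Homological computations}\label{S:computation}

In this section, we first compute the one-point operators, and then express Dehn twists in terms of them.

\subsection{One-point operators}

Let us fix a handle $j$. We write $\ket{a,b,c}$ for a basis vector with $(a_j,b_j,c_j) = (a,b,c)$, keeping all other indices fixed, and we set it to zero if $a < 0$ or $b < 0$. Let $n_<$ and $n_>$ be the numbers of points in the handles to the left and to the right of the $j$th one, and set
\[
 \kappa := \zeta^{2n_>}, \qquad \kappa' := \zeta^{2(g-1)-4(j-1)-2n_<}.
\]

\begin{lemma}\label{L:table}
 The images of $\ket{a,b,c}$ under the one-point operators of the $j$th handle are:
 {\small
 \[
  \renewcommand{\arraystretch}{1.3}
  \begin{array}{@{}llll@{}}
   \toprule
   i & \calE_i/\kappa & \calF_i/\kappa' & \calW_i/(\kappa\kappa') \\
   \midrule
   4j-3 & \zeta^{2b}\ket{a-1,b,c} & -\zeta^{a+2}[a+1]\ket{a+1,b,c} & \zeta^{2b-2a-2}\ket{a,b,c+1} \\
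   4j-2 & -\zeta^{2b-2}\ket{a,b-1,c+1} & -\zeta^{b-2a+4c+2}[b+1]\ket{a,b+1,c} & \zeta^{2b-2a+4c+2}\ket{a,b,c+1} \\
   4j-1 & -\zeta^{2b-2a+4c+2}\ket{a-1,b,c} & \zeta^{-a-2}[a+1]\ket{a+1,b,c+1} & \zeta^{2b-2a+4c+2}\ket{a,b,c} \\
   4j & \ket{a,b-1,c} & \zeta^{-2a-b-2}[b+1]\ket{a,b+1,c} & \zeta^{-2a-2b-2}\ket{a,b,c} \\
   \bottomrule
  \end{array}
 \]
 }%
 In particular, since $[r] = 0$, these operators preserve $\calH_g^{V(r)}$.
\end{lemma}

\begin{proof}
 We number the legs and sides of the handle from $1$ to $4$, drop the index $j$ from $A$ and $B$, and evaluate all states at home.

 For $\calE_1$ and $\calE_4$, the lowest point of the leg drops to $\partial_-$ and slides to the right corner, passing below $b + n_>$ and $n_>$ points, respectively. For $\calE_3$, the highest point of leg $1$ runs backwards through its band, which gives $\zeta^{-2(a-1)}A$, and then slides below $b + n_>$ points. For $\calE_2$, the highest point of leg $4$ runs backwards through its band, which gives $B$, and then slides below $b - 1 + n_>$ points.

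 Now insert a point $y$ on the left side of $D$, and let it travel along $\partial_+$. After one, two, three, and four sides of a handle, the matrices collected from (T2) multiply to
 \[
  A, \qquad BA, \qquad A^{-1}BA = \zeta^{-4}B, \qquad B^{-1}A^{-1}BA = \zeta^{-4}.
 \]
 So $y$ reaches the $j$th handle with the factor $\zeta^2\kappa'$. Whenever it is on the top of $D$ within this handle, it carries in addition the matrix collected there so far, and a factor $\zeta^{-2}$ for each point of the handle on its left. Sending it down a gap and to the right corner gives $\zeta^2$ for each point on its right. This yields the last column.

 For $\calF_i$, stop $y$ at the end of $J_i$ that is next to a terminal leg, and let $m$ be the number of points on this leg. The terms of Equation~\eqref{E:projection} correspond to the $m+1$ places that $y$ can take among them. For $i = 1,2,3,4$, the top place gives $\zeta^2\kappa'$ times
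 \[
  -1, \qquad -\zeta^{-2a}A, \qquad \zeta^{-4}B, \qquad \zeta^{-2a-4},
 \]
 where the signs record the orientation of $J_i$. Each step down multiplies this by $\zeta^2$ if $y$ comes from the left of the leg ($i = 1,2$), and by $\zeta^{-2}$ if it comes from the right ($i = 3,4$). We conclude using $1 + \zeta^{\pm 2} + \ldots + \zeta^{\pm 2m} = \zeta^{\pm m}[m+1]$.
\end{proof}

\begin{remark}
 Summing the $\calE$ and $\calF$ columns recovers \cite[Lemma~3.2]{DM22} at $q = \zeta$, which confirms that our basis is normalized like the one used there.
\end{remark}

\subsection{The Picard--Lefschetz formula}

Let $\delta = \delta_{h,i}$ be a Lickorish curve. Set $I = \delta \cap \partial_-$ and $J = \delta \cap \partial_+$, and orient $J$ from $p_h$ to $p_i$. Let $\eta = 1$ if this agrees with the orientation of $\partial_+$, and $\eta = -1$ otherwise. We set
\[
 \calE_\delta := \sum_{e_m \in I} \calE_m, \qquad \calF_\delta := \eta \sum_{J_m \subset J} \calF_m.
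\]
We always number points $y_1, \ldots, y_k$ of $J$ starting from the one that is furthest along $J$. For a state $s$ on $\Gamma$, let $\calF_\delta^{[k]}s$ be the image under $\pi_*$ of the state on $\Gamma \sqcup J$ given by
\[
 \ux \cup \{ y_1,\ldots,y_k \} \mapsto \iota_+^{y_1} \cdots \iota_+^{y_k} s(\ux), \qquad \ux \subset \Gamma.
\]
Since $\iota_+$ commutes with transport along cocores, $\calF_\delta^ks$ is given by the same expression, summed over all $k!$ orders of insertion. By Equation~\eqref{E:exchange}, each inversion contributes $\zeta^{2\eta}$, so
\begin{equation}\label{E:divided}
 \calF_\delta^k = \zeta^{\eta \frac{k(k-1)}{2}}[k]! \, \calF_\delta^{[k]}.
\end{equation}

\begin{theorem}\label{T:PL}
 For every Lickorish curve $\delta = \delta_{h,i}$, we have
 \begin{equation}\label{E:PL}
  \rho^V(\tau_\delta) = \sum_{k \geqs 0} \calF_\delta^{[k]} \, (\calW_h^{-1}\calE_\delta)^k \, \theta(\calW_i\calW_h^{-1}).
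 \end{equation}
\end{theorem}

\begin{proof}
 Push the part $J$ of $\delta$ slightly into the interior of $\Sigma$, let $N$ be a thin annular neighborhood of the resulting curve, and let $\tau_\delta$ be supported inside $N$. Then $\Gamma$ meets $N$ only at the bottom of the legs that end on $I$.

 First, we consider configurations that avoid $N$. Over $\Conf_n(\Sigma \smallsetminus N)$, let $\calZ$ be the flat automorphism of $\calV$ that inserts a point on $I$ with $\iota_-$, carries it around $N$ along $\delta$, and removes it. Over the base configuration, $\calZ = Z_\delta$, so $\hat\tau_\delta$ and $\theta(\calZ)$ agree there. Since $\delta$ is non-separating, $\Conf_n(\Sigma \smallsetminus N)$ is connected, and so they agree everywhere on it. For configurations in $\Gamma \smallsetminus N$, flatness of $\iota_\pm$ gives $\calZ = \calW_i\calW_h^{-1}$. Therefore, for every state $s$ on $\Gamma$, we have
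 \[
  \rho^V(\tau_\delta)s = [\tau_\delta(\Gamma),t] = \pi_*t,
 \]
 where the state $t$ agrees with $s_0 := \theta(\calW_i\calW_h^{-1})s$ on configurations in $\Gamma \smallsetminus N$.

 Next, we list the terms of $\pi_*t$. For every $e_m \in I$, the twist replaces the bottom of the $m$th leg by a \textit{tail}, which turns towards $p_h$ and runs once around $N$. Inside the bands, this tail is a parallel copy of $J$, with its orientation multiplied by $\epsilon_m$. So a term of $\pi_*t$ is specified by a configuration $\ux \cup \{ y_1,\ldots,y_k \}$ on $\Gamma \sqcup J$, together with an arbitrary sequence $e_{m_1}, \ldots, e_{m_k} \in I$ that tells which tail carries each $y_l$. We claim that, once these $k$ points are slid along cocores from their tails to $J$, the value of $\epsilon_{m_1} \cdots \epsilon_{m_k}t$ becomes
 \begin{equation}\label{E:claim}
  \iota_+^{y_1} \cdots \iota_+^{y_k} s_k(\ux), \qquad \text{where } s_l := \calW_h^{-1}\calE_{m_l}s_{l-1}.
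 \end{equation}
 Summing over $k$ and over all sequences then gives Equation~\eqref{E:PL}.

 To prove the claim, start with the $k$ points waiting on their legs just above $N$, where $t = s_0$, and send them to $y_1, \ldots, y_k$ one after the other. When the $l$th point moves, the earlier ones are further along $J$ than $y_l$, and the later ones are still outside $N$. Its path can therefore be deformed, without meeting any other point, into the path that goes down to $e_{m_l}$, along $I$ to $p_h$, up $p_h$, and along $J$ to $y_l$. Let $\ux' \subset \Gamma$ consist of $\ux$ and of the later points. By induction, and after including the sign $\epsilon_{m_l}$, the vector obtained when the moving point reaches $e_{m_l}$ is
 \[
  \iota_+^{y_1} \cdots \iota_+^{y_{l-1}} \, \epsilon_{m_l}s_{l-1}(\ux' \cup e_{m_l})
  = \iota_+^{y_1} \cdots \iota_+^{y_{l-1}} \, \iota_-^{e_{m_l}} (\calE_{m_l}s_{l-1})(\ux').
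 \]
 The rest of the motion commutes with $\iota_+^{y_1} \cdots \iota_+^{y_{l-1}}$, by flatness. Transport along $I$ preserves $\iota_-$, transport up $p_h$ turns $\iota_-$ into $\iota_+\calW_h^{-1}$, and transport along $J$ preserves $\iota_+$. We end with $\iota_+^{y_1} \cdots \iota_+^{y_l}s_l(\ux')$, which for $l = k$ is the vector~\eqref{E:claim}.
\end{proof}

\section{Quantum representations}\label{S:quantum}

In this section, we recall the quantum representations, and we put the ribbon element in the shape of Equation~\eqref{E:PL}.

\subsection{The small quantum group}

The Hopf algebra $\fu$ is generated over $\bbC$ by $E$, $F$, and $K$, where $F$ is the generator denoted $F^{(1)}$ in \cite{DM22}. Its structure is given by
\begin{gather*}
 E^r = F^r = 0, \quad K^r = 1, \quad KE = \zeta^2EK, \quad KF = \zeta^{-2}FK, \quad [E,F] = K - K^{-1}, \\
 \Delta(E) = E \otimes K + 1 \otimes E, \qquad \Delta(F) = K^{-1} \otimes F + F \otimes 1, \qquad \Delta(K) = K \otimes K,
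\end{gather*}
so that $S(E) = -EK^{-1}$ and $S(F) = -KF$. We write $\Delta(x) = x_{(1)} \otimes x_{(2)}$. For $0 \leqs a < r$ and $c \in \Z/r\Z$, set $F^{(a)} := F^a/[a]!$ and $T_c := \frac1r \sum_{m=0}^{r-1} \zeta^{2cm}K^m$. The $T_c$ are orthogonal idempotents with sum $1$, and
\[
 KT_c = \zeta^{-2c}T_c, \quad T_cE = ET_{c+1}, \quad T_cF = FT_{c-1}, \quad \Delta(T_c) = \sum_{m \in \Z/r\Z} T_{c+m} \otimes T_{-m}.
\]
The elements $E^\ell T_cF^{(a)}$ with $0 \leqs \ell,a < r$ form a basis of $\fu$. Induction on $a$ and $\ell$ gives
\begin{equation}\label{E:commutators}
 [E,F^{(a)}] = F^{(a-1)}(\zeta^{1-a}K - \zeta^{a-1}K^{-1}), \qquad
 [E^\ell,F] = [\ell]E^{\ell-1}(\zeta^{\ell-1}K - \zeta^{1-\ell}K^{-1}).
\end{equation}

We use the standard ribbon structure, see \cite{K95,Ly95}. It has pivotal element $K$ and R-matrix
\[
 R = R' \otimes R'' = \sum_{k,m=0}^{r-1} \zeta^{\frac{k(k-1)}{2}} K^{-m}E^k \otimes T_mF^{(k)}.
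\]
The ribbon element $v = S(R'')R'K^{-1}$ is central. It satisfies $v = S(v) = KR'S(R'')$ and $v^{-1} = R''KR'$. The linear form $\lambda$ that sends $E^{r-1}F^{(r-1)}T_c$ to $\zeta^{-2c}/\sqrt r$, and all other $E^\ell F^{(a)}T_c$ to $0$, is a left integral, meaning that $x_{(1)}\lambda(x_{(2)}) = \lambda(x)1$.

\begin{lemma}\label{L:ribbon}
 We have
 \begin{align}
  \theta(1)\,v^{-1} &= \sum_{k=0}^{r-1} \zeta^{-\frac{k(k-1)}{2}} F^{(k)} (KE)^k \, \theta(K^2), \label{E:v_inverse} \\
  vT_m &= \sum_{k=0}^{r-1} (-1)^k \zeta^{-\frac{k(k+3)}{2}-2m(k+m+1)} E^kF^{(k)}T_m. \label{E:v}
 \end{align}
\end{lemma}

\begin{proof}
 Moving the powers of $K$ to the right in $R''KR'$ gives
 \[
  v^{-1}T_m = \sum_{k=0}^{r-1} \zeta^{\frac{k(k-1)}{2}+2k(1-m)+2m(m-1)} F^{(k)}E^kT_m.
 \]
 This is Equation~\eqref{E:v_inverse}, because $(KE)^kT_m = \zeta^{k(k+1)-2km}E^kT_m$ and $\theta(K^2)T_m = \zeta^{2m(m-1)}\theta(1)T_m$. Equation~\eqref{E:v} follows in the same way from $v = KR'S(R'')$ and $S(T_{-m}F^{(k)}) = (-1)^k\zeta^{-k(k+1)}F^{(k)}K^kT_m$.
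\end{proof}

\subsection{Lyubashenko's action of Dehn twists}

The module $\ad$ is the vector space $\fu$ with the action $x \triangleright y = x_{(1)}yS(x_{(2)})$. We write vectors of $\ad^{\otimes g}$ as $y_g \otimes \ldots \otimes y_1$, where $y_j$ belongs to the $j$th handle. Lyubashenko's representation $\bar\rho_g^{\fu}$ \cite{Ly95}, in the form to which Theorem~\ref{T:main} refers, is given by the following operators, which leave all other factors unchanged:
\begin{equation}\label{E:Lyubashenko}
 \begin{aligned}
  \rho^{\fu}(\tau_{\alpha_j}) &: y_j \mapsto v^{-1}y_j, \\
  \rho^{\fu}(\tau_{\beta_j}) &: y_j \mapsto \lambda(v_{(2)}y_j)S(v_{(1)}), \\
  \rho^{\fu}(\tau_{\gamma_j}) &: y_{j+1} \otimes y_j \mapsto y_{j+1}S(v^{-1}_{(1)}) \otimes v^{-1}_{(2)}y_j.
 \end{aligned}
\end{equation}

\begin{remark}
 We count tensor factors from the right because the isomorphism of \cite{DM22} reverses the order of the handles, and this is how the two sides are matched in the proof given there. Counting from the left, as in \cite[Proposition~4.2]{DM22}, amounts to changing the parametrization of $\Sigma$ by a diffeomorphism that reverses the chain of Lickorish curves.
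\end{remark}

\begin{lemma}\label{L:quantum_beta}
 For $y = E^\ell T_cF^{(a)}$, the element $\lambda(v_{(2)}y)S(v_{(1)})$ equals
 \[
  \frac{\zeta}{\sqrt r} \sum_{k=0}^{\min(\ell,a)} \sum_{m \in \Z/r\Z} \sqbinom{\ell}{k} \zeta^{k(\ell-a+2c)+2\ell m-\frac{k(k-1)}{2}-2(m+k)(m-1)} E^{\ell-k}T_{c+m}F^{(a-k)}.
 \]
\end{lemma}

\begin{proof}
 Since $\lambda$ is a left integral,
 \[
  \lambda(v_{(2)}y)S(v_{(1)}) = S(v_{(1)})v_{(2)}y_{(1)}\lambda(v_{(3)}y_{(2)}) = y_{(1)}\lambda(vy_{(2)}).
 \]
 Only the term of index $r-1-k$ in Equation~\eqref{E:v} contributes to $\lambda(E^kvT_{-m}F^{(k')})$, and only if $k' = k$. Using $\sqbinom{r-1}{k} = (-1)^k$, we get
 \[
  \lambda(vE^kT_{-m}F^{(k)}) = \frac{\zeta}{\sqrt r} \, \zeta^{-\frac{k(k-1)}{2}-2(m+k)(m-1)}.
 \]
 By the quantum binomial theorem, the term of $\Delta(y)$ with second factor $E^kT_{-m}F^{(k)}$ is
 \[
  \left( \zeta^{k(\ell-k)}\sqbinom{\ell}{k} E^{\ell-k} \otimes E^kK^{\ell-k} \right) (T_{c+m} \otimes T_{-m}) \left( \zeta^{-k(a-k)} K^{-k}F^{(a-k)} \otimes F^{(k)} \right),
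 \]
 and its powers of $\zeta$ and $K$ combine into $\zeta^{k(\ell-a+2c)+2\ell m}$.
\end{proof}

\section{Identification of the two representations}\label{S:identification}

In this section, we prove Theorem~\ref{T:main}. For $0 \leqs a,b < r$, set
\[
 w(a,b,c) := \zeta^{\nu(a,b,c)} E^{r-1-b}T_cF^{(a)}, \qquad \nu(a,b,c) := \tfrac{a(a-1)}{2} + 2ab - 2(b-1)c,
\]
and set $w(a,b,c) := 0$ for other values of $a$ and $b$. Writing $n_j = a_j + b_j$, the map of \cite[Theorem~6.1]{DM22} is
\begin{equation}\label{E:Phi}
 \Phi\bigl( \basis(\bfa,\bfb) \otimes \bfv_{\bfc} \bigr) := \zeta^{2\sum_{j<k}n_jn_k + 2\sum_j(j-1)n_j} \, w(a_g,b_g,c_g) \otimes \ldots \otimes w(a_1,b_1,c_1).
\end{equation}
By Corollary~\ref{C:small}, it sends a basis to a basis. We use it to identify $\calH_g^{V(r)}$ with $\ad^{\otimes g}$ as vector spaces.

\subsection{Left and right multiplications}

There are $2g$ commuting left actions of $\fu$ on the vector space $\ad^{\otimes g}$. For $x \in \fu$, let $x_{[2j]}$ replace $y_j$ by $xy_j$, and let $x_{[2j-1]}$ replace $y_j$ by $y_jS(x)$. We write $K_{<t}$ for the product of all $K_{[u]}$ with $u < t$, and similarly for $K_{\leqs t}$ and $K_{>t}$. On the homological side, we cut each handle at its third gap, and set
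\begin{align*}
 \mathsf{E}_{2j-1} &:= \calE_{4j-3} + \calE_{4j-2} + \calE_{4j-1}, & \mathsf{F}_{2j-1} &:= \calF_{4j-3}, & \mathsf{W}_{2j-1} &:= \calW_{4j-1}, \\
 \mathsf{E}_{2j} &:= \calE_{4j}, & \mathsf{F}_{2j} &:= \calF_{4j-2} + \calF_{4j-1} + \calF_{4j}, & \mathsf{W}_{2j} &:= \calW_{4j}.
\end{align*}

\begin{proposition}\label{P:dictionary}
 For every $1 \leqs t \leqs 2g$, we have
 \[
  \mathsf{E}_t = K_{<t}E_{[t]}, \qquad \mathsf{F}_t = F_{[t]}K_{>t}^{-1}, \qquad \mathsf{W}_t = K_{\leqs t}K_{>t}^{-1}.
 \]
\end{proposition}

\begin{proof}
 For $w = w(a,b,c)$, Equation~\eqref{E:commutators} and the definition of $\nu$ give
 \begin{align*}
  Kw &= \zeta^{-2(b+c+1)}w, \qquad wK^{-1} = \zeta^{2(c-a)}w, \\
  wS(E) &= \zeta^{2b}(1 - \zeta^{4c-2a+2}) \, w(a-1,b,c) - \zeta^{2b-2}w(a,b-1,c+1), \\
  EwK^{-1} &= w(a,b-1,c), \\
  K^{-1}wS(F) &= -\zeta^{a+2}[a+1] \, w(a+1,b,c), \\
  Fw &= \zeta^{-a-2}[a+1] \, w(a+1,b,c+1) + \zeta^{-2a}(\zeta^{-b-2} - \zeta^{b+4c+2})[b+1] \, w(a,b+1,c).
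 \end{align*}
 By Lemma~\ref{L:table}, this is the claim for $g = 1$. In general, it remains to account for $\kappa$ and $\kappa'$. The other handles contribute the eigenvalues $P = \zeta^{-2n_<-2(j-1)}$ of $K_{<2j-1}$ and $P' = \zeta^{2n_>+2(g-j)}$ of $K_{>2j}^{-1}$. Increasing $n_j$ by $1$ multiplies the scalar in Equation~\eqref{E:Phi} by $\omega = \zeta^{2n_<+2n_>+2(j-1)}$. The three formulas now follow from $\kappa = \omega P$, $\kappa' = \omega^{-1}P'$, and $\kappa\kappa' = PP'$.
\end{proof}

\subsection{Isomorphism of representations}

\begin{proof}[Proof of Theorem~\ref{T:main}]
 By the formulas for the coproduct, $E$, $F$, and $K$ act on $\ad^{\otimes g}$ by $\sum_t K_{<t}E_{[t]}$, by $\sum_t F_{[t]}K_{>t}^{-1}$, and by $K_{\leqs 2g}$. By Proposition~\ref{P:dictionary} and Equation~\eqref{E:generators}, these operators are $\calE$, $\calF$, and $\calW_{4g} = \calK$. Hence the homological operators define an action of $\fu$ on $\calH_g^{V(r)}$, and $\Phi$ is an isomorphism of $\fu$-modules. It remains to compare the twists along the curves~\eqref{E:curves}.

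 First, let $\delta = \delta_{h,i}$ be $\alpha_j$ or $\gamma_j$, so that $\eta = 1$. We define an action $\chi$ of $\fu$ and an operator $L$ by
 \begin{align*}
  \chi(x) &:= x_{[2j]}, & L &:= K_{>2j} & &\text{if } \delta = \alpha_j, \\
  \chi(x) &:= (x_{(1)})_{[2j+1]}(x_{(2)})_{[2j]}, & L &:= K_{>2j+1} & &\text{if } \delta = \gamma_j.
 \end{align*}
 Then $L$ commutes with $\chi$, and Equation~\eqref{E:Lyubashenko} says that $\rho^{\fu}(\tau_\delta) = \chi(v^{-1})$. The operators $(\calE_\delta,\calF_\delta,\calW_h,\calW_i)$ are
 \[
  (\mathsf{E}_{2j}, \mathsf{F}_{2j}, \mathsf{W}_{2j-1}, \mathsf{W}_{2j}) \qquad \text{or} \qquad (\mathsf{E}_{2j} + \mathsf{E}_{2j+1}, \mathsf{F}_{2j} + \mathsf{F}_{2j+1}, \mathsf{W}_{2j-1}, \mathsf{W}_{2j+1}),
 \]
 respectively. In both cases, Proposition~\ref{P:dictionary} gives
 \[
  \calF_\delta = \chi(F)L^{-1}, \qquad \calW_h^{-1}\calE_\delta = L\chi(KE), \qquad \calW_i\calW_h^{-1} = \chi(K^2).
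 \]
 Since $E^r = 0$, the terms with $k \geqs r$ in Equation~\eqref{E:PL} vanish on $\calH_g^{V(r)}$. For $k < r$, we can divide Equation~\eqref{E:divided} by $[k]!$. The powers of $L$ cancel, and Equation~\eqref{E:v_inverse} yields
 \[
  \rho^V(\tau_\delta) = \chi\left( \sum_{k=0}^{r-1} \zeta^{-\frac{k(k-1)}{2}} F^{(k)}(KE)^k \, \theta(K^2) \right) = \theta(1) \, \rho^{\fu}(\tau_\delta).
 \]

 Finally, let $\delta = \delta_{h,i} = \beta_j$. Now $\eta = -1$, $\calE_\delta = \calE_{4j-1}$, and $\calF_\delta = -\calF_{4j-2}$. For $k < r$, Lemma~\ref{L:table} and Equation~\eqref{E:divided} give
 \begin{gather*}
  \calW_i\calW_h^{-1}\ket{a,b,c} = \ket{a,b,c-1}, \qquad
  \calW_h^{-1}\calE_\delta\ket{a,b,c} = -\zeta^2(\kappa')^{-1}\ket{a-1,b,c-1}, \\
  \calF_\delta^{[k]}\ket{a,b,c} = (\kappa')^k \zeta^{k(k+1+b-2a+4c)} \sqbinom{b+k}{k} \ket{a,b+k,c}.
 \end{gather*}
 We substitute these in Equation~\eqref{E:PL}, writing $-m-k$ for the summation index of $\theta$, and obtain
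 \begin{equation}\label{E:beta}
  \rho^V(\tau_{\beta_j})\ket{a,b,c} = \sum_{k=0}^{a} \sum_{m \in \Z/r\Z} (-1)^k \sqbinom{b+k}{k} \zeta^{k(k+1+b-2a+4c)-2m(m+1)} \ket{a-k,b+k,c+m}.
 \end{equation}
 Every term has the same $n_j$, so the scalar in Equation~\eqref{E:Phi} plays no role. On the quantum side, take $\ell = r-1-b$ in Lemma~\ref{L:quantum_beta}. Then $\sqbinom{\ell}{k} = (-1)^k\sqbinom{b+k}{k}$, and both sides vanish for $\ell < k < r$. Passing to the basis $w$ adds
 \[
  \nu(a,b,c) - \nu(a-k,b+k,c+m) = \tfrac{k(3k-1)}{2} + k(2b+2c-a) + 2m(b+k-1)
 \]
 to the exponent in Lemma~\ref{L:quantum_beta}, which turns it, modulo $r$, into the exponent in Equation~\eqref{E:beta}. Thus $\rho^{\fu}(\tau_{\beta_j}) = \frac{\zeta}{\sqrt r} \, \rho^V(\tau_{\beta_j})$.

 The two projective representations agree on generators of $\Mod(\Sigma)$, so they are equal.
\end{proof}

\begin{thebibliography}{DGGPR20}

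\bibitem[AS96]{AS96}
A.~Alekseev, V.~Schomerus, \textit{Representation Theory of Chern--Simons Observables}, Duke Math. J. \textbf{85} (1996).

\bibitem[A26]{A26}
A.~Andreev, \textit{Homological Topological Quantum Field Theories}, arXiv:2607.09601.

\bibitem[B04]{B04}
S.~Bigelow, \textit{Homological Representations of the Iwahori--Hecke Algebra}, Geom. Topol. Monogr. \textbf{7} (2004).

\bibitem[Bl24]{Bl24}
C.~Blanchet, \textit{Heisenberg Homology of Ribbon Graphs}, arXiv:2401.04477.

\bibitem[BPS21]{BPS21}
C.~Blanchet, M.~Palmer, A.~Shaukat, \textit{Heisenberg Homology on Surface Configurations}, arXiv:2109.00515.

\bibitem[CFW93]{CFW93}
M.~Crivelli, G.~Felder, C.~Wieczerkowski, \textit{Generalized Hypergeometric Functions on the Torus and the Adjoint Representation of $U_q(sl_2)$}, Comm. Math. Phys. \textbf{154} (1993).

\bibitem[CFW94]{CFW94}
M.~Crivelli, G.~Felder, C.~Wieczerkowski, \textit{Topological Representations of $U_q(sl_2)$ on the Torus and the Mapping Class Group}, Lett. Math. Phys. \textbf{30} (1994).

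\bibitem[DGGPR20]{DGGPR20}
M.~De Renzi, A.~Gainutdinov, N.~Geer, B.~Patureau-Mirand, I.~Runkel, \textit{Mapping Class Group Representations From Non-Semisimple TQFTs}, arXiv:2010.14852.

\bibitem[DM22]{DM22}
M.~De Renzi, J.~Martel, \textit{Homological Construction of Quantum Representations of Mapping Class Groups}, arXiv:2212.10940.

\bibitem[DM24]{DM24}
M.~De Renzi, J.~Martel, \textit{On Integrality of Non-Semisimple Quantum Representations of Mapping Class Groups}, arXiv:2407.20644.

\bibitem[DeM24]{DeM24}
R.~Detcherry, J.~Martel, \textit{On Kernels of Homological Representations of Mapping Class Groups}, arXiv:2405.06748.

\bibitem[F18]{F18}
M.~Faitg, \textit{Projective Representations of Mapping Class Groups in Combinatorial Quantization}, arXiv:1812.00446.

\bibitem[FM12]{FM12}
B.~Farb, D.~Margalit, \textit{A Primer on Mapping Class Groups}, Princeton Math. Ser. \textbf{49}, Princeton University Press, 2012.

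\bibitem[FW91]{FW91}
G.~Felder, C.~Wieczerkowski, \textit{Topological Representations of the Quantum Group $U_q(sl_2)$}, Comm. Math. Phys. \textbf{138} (1991).

\bibitem[FN62]{FN62}
R.~Fox, L.~Neuwirth, \textit{The Braid Groups}, Math. Scand. \textbf{10} (1962).

\bibitem[K95]{K95}
C.~Kassel, \textit{Quantum Groups}, Grad. Texts in Math. \textbf{155}, Springer, 1995.

\bibitem[KL01]{KL01}
T.~Kerler, V.~Lyubashenko, \textit{Non-Semisimple Topological Quantum Field Theories for 3-Manifolds with Corners}, Lecture Notes in Math. \textbf{1765}, Springer, 2001.

\bibitem[La90]{La90}
R.~Lawrence, \textit{Homological Representations of the Hecke Algebra}, Comm. Math. Phys. \textbf{135} (1990).

\bibitem[Ly95]{Ly95}
V.~Lyubashenko, \textit{Invariants of 3-Manifolds and Projective Representations of Mapping Class Groups via Quantum Groups at Roots of Unity}, Comm. Math. Phys. \textbf{172} (1995).

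\bibitem[LM94]{LM94}
V.~Lyubashenko, S.~Majid, \textit{Braided Groups and Quantum Fourier Transform}, J. Algebra \textbf{166} (1994).

\bibitem[M22]{M22}
J.~Martel, \textit{A Homological Model for $U_q\mathfrak{sl}(2)$ Verma Modules and Their Braid Representations}, Geom. Topol. \textbf{26} (2022).

\bibitem[S05]{S05}
M.~Suzuki, \textit{On the Kernel of the Magnus Representation of the Torelli Group}, Proc. Amer. Math. Soc. \textbf{133} (2005).

\end{thebibliography}

\end{document}
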